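# A short proof of the Franchetti–Harland theorem on the $L^2$ geometry of hyperbolic monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchetti and Harland proved that every tangent vector to the framed moduli space of $SU(2)$ hyperbolic monopoles of half-integer mass has a unique representative in the Figueroa-O'Farrill–Gharamti gauge, and that the $L^2$ pairing of these representatives is finite. We give a short proof of the whole theorem, including smoothness at infinity. It uses only basic linear elliptic theory and the fact that $S^2$ has genus zero.

## 1. Introduction

In Coulomb gauge, the $L^2$ metric on the moduli space of hyperbolic monopoles diverges [2]. Figueroa-O'Farrill and Gharamti [4] derived from supersymmetry the complex gauge conditions

$$
G_\pm(a,\phi):=*d^A{*a}+[\Phi,\phi]\pm2i\phi=0 \tag{1}
$$

for a deformation $(a,\phi)$ of a monopole $(A,\Phi)$. Franchetti and Harland [6, Theorem 1, made precise in §2.3] proved that, for half-integer mass, (1) selects a unique representative of each tangent vector and makes the bilinear $L^2$ integral finite. Their sequel [7] uses this theorem to compute the resulting form for charge $2$ and mass $\frac12$, and finds that it is not real.

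The only earlier proof of the theorem that I know is the original one. It runs as follows.

* **Existence** [6, §3]. The gauge condition is reduced to a Poisson equation on $S^4$ whose source is singular along a 2-sphere. Most of the work goes into making the source smooth. An invariant holomorphic line subbundle is constructed as an unstable manifold of the complexified circle action. It filters the adjoint bundle, whose Dolbeault cohomology over $H^2\times S^2$ is then analysed with exact sequences and the Künneth formula.
* **Uniqueness** [6, §4]. This is a dimension count. Solutions of (1) are factored into Killing spinors and Dirac eigenspinors, and both factors are shown to extend over $S^4$. The eigenspinors are counted using the equivariant index theorem and a vanishing theorem. The result is compared with Braam's formula [2] for the dimension of the moduli space.

**What is new.** The theorem is Franchetti and Harland's. The contribution of this note is a proof that keeps the Poisson equation and removes all the other steps just listed. There are two changes.

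1. We do not make the source smooth. An explicit gauge transformation makes it integrable, and we solve the equation in distributions. Smoothness then follows from elliptic regularity, by way of identity (7) below.
2. We prove uniqueness directly. The same identity shows that the only residual gauge parameters are the constant multiples of $\Phi$.

**Credit.** Three ideas are retained from [6]: the substitution leading to the conformal Laplacian, the adjustment of the framing by a multiple of $\Phi$, and the use of isotropy of $(1,0)$-forms for convergence. The elliptic system (9) is the twisted Dirac equation in complex coordinates, and the link between (1) and the Dirac equation is due to [4, 6]. No result of [4, 6, 7] is used. The further theorems of [6], on the spinorial decomposition of the tangent bundle, are neither needed nor reproved.

**Standard facts used.** For (E1) and (E2) see [8, §§5–8], and for (S) see [5, §§13–17].

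* **(E1)** If $Q$ is an elliptic linear differential operator with smooth coefficients, $v$ is a distributional section, and $Qv$ is smooth, then $v$ is smooth.
* **(E2)** On a closed manifold, a formally self-adjoint elliptic operator that is injective on smooth sections is bijective on distributional sections. (This is the Fredholm alternative, transposed.)
* **(S)** On the Riemann sphere, every smooth $(0,1)$-form is $\bar\partial$ of a smooth function, and every holomorphic 1-form is zero.

## 2. Setting and statement

We use the definitions of [6, §2], with the curvature of $H^3$ normalised to $-1$. Let

$$
S^4=\{(\zeta,y)\in\mathbb C\times\mathbb R^3:|\zeta|^2+|y|^2=1\},
$$

with its round metric $g_S$. The circle acts by $\zeta\mapsto e^{it}\zeta$, with fixed set $\Sigma=\{\zeta=0\}$. Put $\theta=\arg\zeta$. The metric

$$
g_H=|\zeta|^{-2}g_S=d\theta^2+g_{H^3}
$$

identifies $S^4\setminus\Sigma$ with $S^1\times H^3$, oriented by $d\theta\wedge\mathrm{vol}_{H^3}$, and $\Sigma$ with the sphere at infinity. Since $\Sigma$ has codimension two, $1/|\zeta|$ is integrable on $S^4$. We write $\langle\,,\rangle_S$ for the complex *bilinear* pairing of 1-forms given by $g_S$.

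At each point of $\Sigma$, give $TS^4$ the unique orthogonal, positively oriented complex structure for which $d\zeta$ has type $(1,0)$. It preserves $T\Sigma$ and makes $\Sigma$ a Riemann sphere. We say that a form *vanishes along* $\Sigma$ if all its components, normal as well as tangential, vanish there.

Fix an $SU(2)$ monopole $(A,\Phi)$, so $d^A\Phi=*F^A$, of charge $n\ge1$ and mass $p\in\{\frac12,1,\frac32,\dots\}$. The boundary conditions are those of [1, 6]. The connection $B=A+\Phi\,d\theta$ extends to a smooth, invariant, anti-self-dual connection on an $SU(2)$ bundle $V\to S^4$, to which the rotations $t\in\mathbb R$ lift. Moreover $V|_\Sigma=L^+\oplus L^-$, where $L^\pm$ has degree $\pm n$. On $L^\pm$, the rotation $t$ acts by $e^{\mp ipt}$ and $\Phi$ acts by $\mp ip$.

Let $W=\mathfrak{sl}(V)$, with the connection $\nabla$ induced by $B$. We record two consequences of the definitions.

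* **(F1)** *$\Phi$ is a smooth section of $W$ on $S^4$, and $\nabla\Phi$ vanishes along $\Sigma$.* Indeed, $\Phi$ is the difference between the covariant and Lie derivatives on $V$ along the smooth vector field $\partial_\theta$. Also $\nabla\Phi=-\iota_{\partial_\theta}F^B$, and $\partial_\theta=0$ on $\Sigma$.
* **(F2)** *At a point of $\Sigma$, the invariant elements of $W$ are the multiples of $\Phi$.* Indeed, they are traceless and preserve $L^+$ and $L^-$.

A **zero mode** is a smooth invariant $W$-valued 1-form $b=a+\phi\,d\theta$ on $S^4$ satisfying the linearised Bogomolny equation $d^A\phi+[a,\Phi]=*d^Aa$. Equivalently, $d^Bb$ is anti-self-dual. A **gauge parameter** is a smooth invariant section $\chi$ of $W$ on $S^4$. It gives the zero mode $\nabla\chi=d^A\chi+[\Phi,\chi]\,d\theta$. For a zero mode $b$, put

$$
\ell(b)=\int_{H^3}\operatorname{Tr}(F^A\wedge a)=\frac1{2\pi}\int_{S^4}d\theta\wedge\operatorname{Tr}(F^B\wedge b).
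$$

This converges because $|d\theta|_S=1/|\zeta|$. Since $n\geq1$, the curvature is not identically zero, so

$$
\ell(\nabla\Phi)=\int_{H^3}\operatorname{Tr}(F^A\wedge*F^A)<0. \tag{2}
$$

A gauge parameter $\chi$ is **framed** if $\ell(\nabla\chi)=0$. The complexified tangent space $T^{\mathbb C}M^f$ of the framed moduli space is the space of zero modes modulo $\{\nabla\chi:\chi\text{ framed}\}$. The real tangent vectors are the classes of anti-Hermitian zero modes.

**Theorem** (Franchetti–Harland). *For either sign, the following hold.*

**(a)** *For every zero mode $b$ there is exactly one framed gauge parameter $\chi$ such that $b_\pm=b+\nabla\chi$ satisfies $G_\pm(b_\pm)=0$. Thus every $X\in T^{\mathbb C}M^f$ has a unique representative $b_\pm=a_\pm+\phi_\pm\,d\theta$ solving (1).*

**(b)** *At every point of $\Sigma$, the form $b_-$ has type $(1,0)$ and $b_+$ has type $(0,1)$.*

**(c)** *For $X,X'\in T^{\mathbb C}M^f$, the integral*

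$$
g_\pm(X,X')=-\frac12\int_{H^3}\operatorname{Tr}\big(a_\pm\wedge*a'_\pm+\phi_\pm\,{*\phi'_\pm}\big)
$$

*converges absolutely. It defines a symmetric complex bilinear form, and $g_-=\overline{g_+}$ on real tangent vectors.*

**(d)** *(Unframed version.) For every zero mode $b$ there is exactly one gauge parameter $\chi$ with $G_\pm(b+\nabla\chi)=0$ and $\ell(b+\nabla\chi)=0$. Statements (b) and (c) also hold for these representatives of unframed tangent vectors.*

We write $G=G_-$. The other sign will follow by conjugation.

## 3. Two identities and a lemma

Stereographic projection from a point of $\Sigma$ gives coordinates $(w,z)\in\mathbb C^2$ in which

$$
g_S=\Omega^2\big(|dw|^2+|dz|^2\big),\qquad \zeta=\Omega w,\qquad \Omega=\frac{2}{1+|w|^2+|z|^2}.
$$

Replacing $z$ by $\bar z$ if necessary, we take the coordinates to be positively oriented, and call them a **flat chart**. Flat charts cover $S^4$. Along $\Sigma=\{w=0\}$ we have $d\zeta=\Omega\,dw$, so every flat chart induces there the complex structure of Section 2.

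In a flat chart, write a $W$-valued 1-form as $c=c_w\,dw+c_z\,dz+c_{\bar w}\,d\bar w+c_{\bar z}\,d\bar z$. Its Euclidean divergence is

$$
\operatorname{div}c=2(\nabla_wc_{\bar w}+\nabla_zc_{\bar z}+\nabla_{\bar w}c_w+\nabla_{\bar z}c_z).
$$

Its divergence for the metric $\rho^2(|dw|^2+|dz|^2)$ is $\rho^{-4}\operatorname{div}(\rho^2c)$. Let $\Delta=\operatorname{div}\nabla$, let $\bar\partial$ be the $(0,1)$ part of $d^B$, and for a $(0,1)$-form $\beta$ put

$$
D\beta=4(\nabla_w\beta_{\bar w}+\nabla_z\beta_{\bar z}).
$$

An anti-self-dual 2-form $\eta$ has type $(1,1)$ and satisfies $\eta_{w\bar w}+\eta_{z\bar z}=0$ (see [3, §2.1]). So whenever $d^Bc$ is anti-self-dual,

$$
\bar\partial c^{0,1}=0,\qquad \operatorname{div}c=Dc^{0,1}. \tag{3}
$$

This applies to zero modes. It also applies to $c=\nabla v$ for any smooth section $v$, since $d^B\nabla v=[F^B,v]$. Hence

$$
\bar\partial\bar\partial=0,\qquad \Delta=D\bar\partial. \tag{4}
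$$

**The conformal Laplacian.** Let $\Delta_S=-\nabla^*\nabla$ be the covariant Laplacian of $g_S$ on sections of $W$, and put $P=\Delta_S-2$. This operator is elliptic, formally self-adjoint and negative definite. By (E2), *$P$ is bijective on distributional sections over $S^4$.*

Direct differentiation gives $\Delta\Omega=-2\Omega^3$. Therefore

$$
\Omega^3\Delta_Su=\Omega^{-1}\operatorname{div}(\Omega^2\nabla u)=\Delta(\Omega u)+2\Omega^3u.
$$

With (4), this gives the usual conformal covariance of $P$ in the form

$$
\boxed{\ \Omega^3Pu=D\bar\partial(\Omega u).\ } \tag{5}
$$

Equations (4) and (5) are identities between differential operators with smooth coefficients, so they also hold on distributions.

**The gauge condition.** Let $b$ be a zero mode. The expression $*d^A{*a}+[\Phi,\phi]$ is the divergence of $b$ for $g_H=|w|^{-2}(|dw|^2+|dz|^2)$. It therefore equals

$$
|w|^4\operatorname{div}(|w|^{-2}b)=|w|^2\operatorname{div}b-2(wb_w+\bar wb_{\bar w}).
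$$

Also $\phi=b(\partial_\theta)=i(wb_w-\bar wb_{\bar w})$. Subtracting $2i\phi$ and using (3), we obtain

$$
G(b)=|w|^2Db^{0,1}-4\bar w\,b_{\bar w}. \tag{6}
$$

Equivalently, for $w\ne0$,

$$
\boxed{\ G(b)=|w|^2w\;D\big(b^{0,1}/w\big).\ } \tag{7}
$$

The next lemma says that division by $w$ creates no delta functions on $\Sigma$ when the numerator vanishes there.

**Lemma.** *Let $h$ be a smooth section or form on a flat chart that vanishes along $\Sigma$. Then $h/w$ is locally bounded. Its first derivatives, computed on $\{w\neq0\}$, are locally integrable on $\mathbb C^2$ and are its distributional derivatives.*

*Proof.* Locally $h=O(|w|)$. So $h/w=O(1)$, and its first derivatives are $O(1/|w|)$, which is locally integrable. Integrate by parts against a test section over $\{|w|>\varepsilon\}$. The boundary term is $O(\varepsilon)$, and we let $\varepsilon\to0$. ∎

## 4. Proof of the theorem

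By (F2), the pull-back of a zero mode $b$ to $\Sigma$ has the form $\alpha\Phi$, where $\alpha$ is a smooth complex 1-form on $\Sigma$. We use this notation in the first two propositions.

**Proposition 1 (existence).** *For every zero mode $b$ there is a gauge parameter $\chi$ with $G(b+\nabla\chi)=0$.*

*Proof. Step 1: we may assume that $b^{0,1}$ vanishes along $\Sigma$.* By (S), choose a function $\lambda$ on $\Sigma$ with $\bar\partial\lambda=\alpha^{0,1}$. Extend $\lambda$ smoothly to $S^4$ and average over the circle to make it invariant. Then

$$
\chi_0=\lambda\Phi+\tfrac12\,\bar\zeta\,\langle d\zeta,b\rangle_S
$$

is a gauge parameter. At points of $\Sigma$ we have $\partial_{\bar w}\lambda=0$ by invariance and $\nabla\Phi=0$ by (F1). At these points we also have $\bar\zeta=0$, $d\bar\zeta=\Omega\,d\bar w$ and $\langle d\zeta,b\rangle_S=2\Omega^{-1}b_{\bar w}$. Hence

$$
\bar\partial\chi_0=b_{\bar z}\,d\bar z+b_{\bar w}\,d\bar w=b^{0,1}\quad\text{along }\Sigma.
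$$

Replace $b$ by $b-\nabla\chi_0$.

*Step 2: solving in distributions.* Define $f=G(b)/(|\zeta|^2\zeta)$ on $S^4\setminus\Sigma$. By (7), in each flat chart

$$
\Omega^3f=D\big(b^{0,1}/w\big). \tag{8}
$$

By Step 1 and the Lemma, $f$ is integrable on $S^4$, and (8) holds in distributions on the whole chart. Let $u$ be the distributional section over $S^4$ with $Pu=-f$, and put

$$
\chi=\zeta u.
$$

Under the circle action, $f$ transforms like $1/\zeta$. So does $u$, because $P$ is injective and commutes with the action. Thus $\chi$ is invariant.

*Step 3: smoothness.* In any flat chart, consider the distributional $(0,1)$-form

$$
\nu=b^{0,1}/w+\bar\partial(\Omega u).
$$

By (3) and the Lemma, $\bar\partial(b^{0,1}/w)=0$ on all of $\mathbb C^2$. Together with (4), (5) and (8), this gives

$$
D\nu=\Omega^3(f+Pu)=0,\qquad \bar\partial\nu=0. \tag{9}
$$

This system is elliptic. Indeed, at the real covector $\xi_1dw+\xi_2dz+\bar\xi_1d\bar w+\bar\xi_2d\bar z$, the symbol of $(\frac14D,\bar\partial)$ acts on $(\nu_{\bar w},\nu_{\bar z})$ by

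$$
\begin{pmatrix}\xi_1&\xi_2\\-\bar\xi_2&\bar\xi_1\end{pmatrix},
$$

which has determinant $|\xi_1|^2+|\xi_2|^2$. By (E1), $\nu$ is smooth.

Since $\chi=w\,\Omega u$ and $\bar\partial w=0$, we have

$$
\bar\partial\chi=w\nu-b^{0,1},
$$

and the right side is smooth. So $\Delta\chi=D\bar\partial\chi$ is smooth, and $\chi$ is smooth by (E1). As flat charts cover $S^4$, the section $\chi$ is a gauge parameter.

Finally, $(b+\nabla\chi)^{0,1}=w\nu$. By (7) and (9), $G(b+\nabla\chi)=|w|^2w\,D\nu=0$. ∎

**Proposition 2 (boundary values).** *If $b$ is a zero mode with $G(b)=0$, then $b^{0,1}$ vanishes along $\Sigma$.*

*Proof.* By (6) and continuity,

$$
b_{\bar w}=w\,(\nabla_wb_{\bar w}+\nabla_zb_{\bar z})
$$

throughout any flat chart. Setting $w=0$ gives $b_{\bar w}=0$ on $\Sigma$. Applying $\nabla_w$ and then setting $w=0$ gives $\nabla_zb_{\bar z}=0$ on $\Sigma$.

On $\Sigma$ we have $b_{\bar z}=\alpha_{\bar z}\Phi$, with $\Phi$ nonzero and parallel. Hence $\partial_z\alpha_{\bar z}=0$. The conjugate of $\alpha^{0,1}$ is therefore a holomorphic 1-form on $\Sigma$, and it vanishes by (S). So $b_{\bar z}=0$ on $\Sigma$ as well. ∎

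**Proposition 3 (uniqueness).** *A gauge parameter $\chi$ satisfies $G(\nabla\chi)=0$ if and only if $\chi\in\mathbb C\Phi$.*

*Proof.* The Bogomolny equation and the Bianchi identity give $G(\nabla\Phi)=*d^AF^A=0$.

Conversely, suppose that $G(\nabla\chi)=0$. By Proposition 2, $\bar\partial\chi$ vanishes along $\Sigma$. By (F2), $\chi|_\Sigma=\lambda\Phi$ for some function $\lambda$. By (F1), $\lambda$ is holomorphic, hence constant. After subtracting $\lambda\Phi$, we may assume that both $\chi$ and $\bar\partial\chi$ vanish along $\Sigma$.

Now $u=\chi/\zeta$ is bounded. Apply the Lemma first to $\chi$ and then to $\bar\partial\chi$. With (5) and (7), this gives

$$
\Omega^3Pu=D\bar\partial(\chi/w)=D\big((\bar\partial\chi)/w\big)=0
$$

in distributions on every flat chart. Since $P$ is injective, $u=0$, and so $\chi=0$. ∎

**Proof of the Theorem.** Take the minus sign first, and let $b$ be a zero mode. By Propositions 1 and 3, the gauge parameters solving $G(b+\nabla\chi)=0$ form an affine line $\chi_1+\mathbb C\Phi$. By (2), exactly one point of this line satisfies $\ell(\nabla\chi)=0$, and exactly one satisfies $\ell(b+\nabla\chi)=0$. This proves (a) and the first assertion of (d). In both cases the representative depends linearly on the tangent vector, by uniqueness, and Proposition 2 gives (b).

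For (c), let $b,b'$ be any two zero modes annihilated by $G$. Since $g_H=|\zeta|^{-2}g_S$,

$$
d\theta\wedge\operatorname{Tr}\big(a\wedge*a'+\phi\,{*\phi'}\big)=|\zeta|^{-2}\operatorname{Tr}\langle b,b'\rangle_S\;\mathrm{vol}_S. \tag{10}
$$

Along $\Sigma$, both $b$ and $b'$ have type $(1,0)$, and the bilinear pairing of two $(1,0)$-forms is zero. So the smooth function $\operatorname{Tr}\langle b,b'\rangle_S$ vanishes on $\Sigma$, and is $O(|\zeta|)$. The right side of (10) is therefore $O(1/|\zeta|)\,\mathrm{vol}_S$, which is integrable. Thus the integral defining $g_-$ converges absolutely. It is visibly symmetric and bilinear.

For the plus sign, use the antilinear involution $\tau(x)=-x^\dagger$ of $W$. It preserves zero modes and gauge parameters, commutes with $\nabla$, and exchanges the types $(1,0)$ and $(0,1)$. It also satisfies

$$
G_+(\tau b)=\tau G_-(b),\qquad \ell(\tau b)=\overline{\ell(b)},\qquad \operatorname{Tr}(\tau x\,\tau x')=\overline{\operatorname{Tr}(xx')}.
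$$

So each statement for $G_+$ follows from the one for $G_-$. For a real tangent vector, uniqueness gives $b_+=\tau b_-$. Hence $g_-=\overline{g_+}$ on real tangent vectors. ∎

**Remark.** At the end of [6, §2.3], the authors note that they know no interpretation of (1) as an orthogonality condition. Identity (6) supplies one. Its right side is twice the $g_H$-divergence of $b^{0,1}$. So a zero mode satisfies $G_-(b)=0$ exactly when its $(0,1)$ part, in one and hence every flat chart, satisfies the ordinary Coulomb condition on $H^3$. Equivalently, $b^{0,1}$ is $L^2$-orthogonal to all infinitesimal gauge transformations with compact support in $H^3$.

## References

[1] M. F. Atiyah, *Magnetic monopoles in hyperbolic spaces*, in Vector Bundles on Algebraic Varieties (Bombay, 1984), Oxford University Press, 1987, 1–33.

[2] P. J. Braam, *Magnetic monopoles on three-manifolds*, J. Differential Geom. 30 (1989), 425–464.

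[3] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[4] J. Figueroa-O'Farrill and M. Gharamti, *Supersymmetry of hyperbolic monopoles*, JHEP 04 (2014), 074; arXiv:1311.3588.

[5] O. Forster, *Lectures on Riemann Surfaces*, Graduate Texts in Mathematics 81, Springer, 1981.

[6] G. Franchetti and D. Harland, *$L^2$ geometry of hyperbolic monopoles*, arXiv:2408.07145, version dated 28 July 2025.

[7] G. Franchetti and D. Harland, *The $L^2$ metric for hyperbolic 2-monopoles*, arXiv:2608.11416 (2026).

[8] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
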